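\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Residues and $\dq$ on cones]
{Residues and the $\dq$-equation in $L^p$ on cones with an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y\subset\C^n$ be the cone over a projective manifold $X$.
Ruppenthal bounded the $L^p$-Dolbeault cohomology of $Y$, $1\leq p\leq\infty$, from above and from below
by sums of groups $H^q(X,\OO(N^{-\mu}))$, where $N$ is the universal bundle.
We give a short proof of both bounds by applying Cauchy's formula to the action of $\C^*$ on $Y$.
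The proof also determines the cohomology at the exponents where the two bounds differ.
\end{abstract}

\maketitle

\section{Introduction}

On the cone over a projective manifold, the obstructions to solving the $\dq$-equation in $L^p$
are cohomology classes of line bundles on the base. This was shown by Ruppenthal in \cite{Rp1}.
His proof transfers the equation to the blow-up of the vertex.
There it needs a Dolbeault complex with weights, a theorem on extending the equation across the exceptional divisor,
the cohomology of neighborhoods of that divisor (from \cite{Rp2}), and a regularization procedure.
Our purpose is to show that none of this is necessary: one can stay on the cone and work with its dilations.

The bounds of \cite{Rp1} leave a gap at finitely many exponents, among them $p=2$.
The $L^2$-groups were later computed from a resolution by Ruppenthal and by {\O}vrelid and Vassiliadou
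(see \cite{OV}, which treats arbitrary isolated singularities, and the references there).
For other $p$, Ruppenthal and Zeron solved the equation for forms with compact support by an explicit formula
(\cite{RZ1}, \cite{RZ2}), and L\"ark\"ang and Ruppenthal obtained homotopy formulas
on cones over complete intersections of low degree (\cite{LR}).

\vspace{2mm}
To state the results, let $X\subset\C\mathbb{P}^{n-1}$ be a connected compact complex submanifold of dimension $d-1\geq1$,
$Y\subset\C^n$ the cone over $X$, and $N$ the universal bundle restricted to $X$.
For $U\subset Y$ we write $U^*=U\setminus\{0\}$. The manifold $Y^*$ has the metric induced from $\C^n$,
and $\dq$ is always taken in the sense of distributions on open subsets of $Y^*$. Let
$$H^q_{(p)}(U^*,\OO):=\frac{L^p_{0,q}(U^*)\cap\ker\dq}{L^p_{0,q}(U^*)\cap\dq L^p_{0,q-1}(U^*)}.$$
An open set $D\subset\subset Y$ with $0\in D$ is strongly pseudoconvex if, near $bD$, it is given by $\rho<0$
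for a strictly plurisubharmonic $C^2$-function $\rho$ with $d\rho\neq0$.
Throughout, $1\leq p\leq\infty$ and $1\leq q\leq d$ are fixed, and
$$\sigma:=q-\frac{2d}{p},\qquad
b:=\begin{cases}\min\{k\in\Z:k>\sigma\}, & p<\infty,\\ q, & p=\infty.\end{cases}$$
The first theorem gives sufficient conditions for solvability:

\begin{thm}\label{thm:sufficient}
If $D\subset\subset Y$ is strongly pseudoconvex and $0\in D$, there is an injective linear map
$$R:\ H^q_{(p)}(D^*,\OO)\longrightarrow\bigoplus_{\mu\geq b}H^q(X,\OO(N^{-\mu})).$$
\end{thm}

The second shows that the same conditions are necessary:

\begin{thm}\label{thm:necessary}
If $D\subset\subset Y$ is any open set with $0\in D$, there is an injective linear map
$$J:\ \bigoplus_{\mu\geq b}H^q(X,\OO(N^{-\mu}))\longrightarrow H^q_{(p)}(D^*,\OO).$$
\end{thm}

We will see that $RJ=\mathrm{id}$, so both maps are isomorphisms when $D$ is strongly pseudoconvex.
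Theorems 1.1 and 1.2 of \cite{Rp1} are these statements with $b$ replaced by $a$ and by $c$, respectively.
Here $c=\max\{k\in\Z:k\leq1+\sigma\}$, and $a=\max\{k\in\Z:k<1+\sigma\}$ for $p\neq1$, while $a=c$ for $p=1$.
Since $b=c$ for $p<\infty$ and $b=a$ for $p=\infty$, we always have $a\leq b\leq c$.
So both theorems of \cite{Rp1} follow, and the gap between them is closed.

\vspace{2mm}
The map $J$ reads a bundle-valued form on $X$ as a homogeneous form on $Y^*$ (section \ref{sec:dilations}).
The map $R$ takes residues at the vertex, and Theorem \ref{thm:necessary} is immediate from its definition
(section \ref{sec:necessary}). In section \ref{sec:fibers}, Cauchy's formula and a geometric series show that,
near the vertex, a closed $L^p$-form is an exact form plus a series of homogeneous forms.
The terms of that series represent the residues, and this gives Theorem \ref{thm:sufficient}
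(section \ref{sec:sufficient}). Section \ref{sec:examples} contains an example.

Several ideas are borrowed. The operator $K$ of section \ref{sec:fibers} is that of Ruppenthal and Zeron \cite{RZ2},
up to normalization and the choice of an exponent. We prove what we need about it, and apply it also to forms which are not closed.
Expanding cohomology classes along the fibers of a line bundle goes back to Grauert \cite{Gr}.
In degree $d-1$, pairings with holomorphic $d$-forms are used to detect obstructions in \cite{OV} and \cite{ALRSW}.
The comparison of $L^2$-cohomology with the ordinary cohomology of a punctured neighborhood appears in \cite{FOV},
and our final cut-off argument is the one in section 6 of \cite{Rp1}.
At $bD$ we use Grauert's bump method, as \cite{Rp1} does.
All results that we quote without proof are classical.

\section{Behavior of $L^p$-norms under dilations}\label{sec:dilations}

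Let $B_r=\{z\in Y:|z|<r\}$. For $\lambda\in\C^*$, let $\lambda^*$ be the pull-back under $z\mapsto\lambda z$.
This map multiplies lengths by $|\lambda|$ and volumes by $|\lambda|^{2d}$. So, for a $(0,k)$-form $\omega$,
\begin{equation}\label{eq:scale}
\|\lambda^*\omega\|_{L^p(B_r^*)}=|\lambda|^{k-2d/p}\,\|\omega\|_{L^p(B^*_{|\lambda|r})}.
\end{equation}
The same holds for any open set in place of $B_r$, so a dilation of $D$ does not change its cohomology.
We assume from now on that $B_3\subset D$, and we fix $\chi\in C^\infty_{cpt}(B_2)$ with $\chi=1$ on $B_1$.

A local holomorphic frame $s(x)$ of $N$ gives coordinates $(x,t)\mapsto t\,s(x)$ on $Y^*$, with $t\in\C^*$.
Let $\iota$ be the contraction with the vector field
$\sum\ov{z}_j\,\partial/\partial\ov{z}_j=\ov{t}\,\partial/\partial\ov{t}$.
It commutes with $\lambda^*$, and $|\iota\omega|\leq C|z||\omega|$.

As $t$ is linear on the fibers of $N$, we may regard $t^\mu$ as a frame of $N^{-\mu}$.
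A form on $X$ with values in $N^{-\mu}$ then becomes a scalar form $t^\mu f(x)$ on $Y^*$, compatibly with $\dq$.
In this way the smooth $N^{-\mu}$-valued $(0,k)$-forms on $X$ are identified with
$$A^k_\mu:=\{\alpha\in C^\infty_{0,k}(Y^*):\ \iota\alpha=0,\ \lambda^*\alpha=\lambda^\mu\alpha\ \mbox{ for all }\lambda\in\C^*\},$$
and $H^q(X,\OO(N^{-\mu}))$ is the cohomology of $(A^\bullet_\mu,\dq)$.

Give $N$ the metric induced from $\C^n$. Give $X$ the Fubini--Study metric, normalized so that $Y^*\to X$
multiplies lengths orthogonal to the fibers by $1/|z|$. The pointwise norms of $\alpha\in A^k_\mu$ on $Y^*$ and on $X$
are then related by
\begin{equation}\label{eq:norm}
|\alpha|_Y(z)=|z|^{\mu-k}\,|\alpha|_X([z]).
\end{equation}
The integer $b$ is chosen so that $|z|^{\mu-q}\in L^p(D^*)$ exactly if $\mu\geq b$.
For these $\mu$, both $A^q_\mu$ and $A^{q-1}_\mu$ consist of $L^p$-forms on $D^*$. Hence
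$$J\big(([\alpha_\mu])_{\mu\geq b}\big):=\Big[\sum\nolimits_\mu\alpha_\mu\Big]\in H^q_{(p)}(D^*,\OO)$$
is well defined on the direct sum.

For large $\mu$, the curvature of $N^{-\mu}\otimes K_X^{-1}$ dominates the K\"ahler form of $X$.
The $L^2$-estimate of Andreotti--Vesentini and H\"ormander (see \cite{De}, chapter VIII) therefore gives
Kodaira's vanishing theorem with a bound:

\begin{thm}\label{thm:kodaira}
There is $\mu_0$ such that, for $\mu\geq\mu_0$, each $\dq$-closed $\alpha\in A^q_\mu$ equals $\dq\gamma$
for some $\gamma\in A^{q-1}_\mu$ with $\|\gamma\|_{L^2(X)}\leq\|\alpha\|_{L^2(X)}$.
\end{thm}

\section{Necessary Conditions (Theorem \ref{thm:necessary})}\label{sec:necessary}

If $q=d$, all groups $H^q(X,\OO(N^{-\mu}))$ vanish and we put $R_\mu=0$. So let $q\leq d-1$ in this section.

Let $\beta$ be a smooth $\dq$-closed $(d-1,d-1-q)$-form on $X$ with values in $N^{\mu}$, read as a form on $Y^*$.
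A change of frame alters $dt/t$ by a $(1,0)$-form in $x$, whose product with $\beta$ is zero.
So $\frac{dt}{t}\wedge\beta$ is a global $\dq$-closed form on $Y^*$, and $\lambda^*$ multiplies it by $\lambda^{-\mu}$.
For a $\dq$-closed $(0,q)$-form $\omega\in L^1_{loc}(B_r^*)$, define the residue
$$\langle\omega,\beta\rangle:=\frac{1}{2\pi i}\int_{Y^*}\frac{dt}{t}\wedge\dq\psi\wedge\omega\wedge\beta,$$
where $\psi\in C^\infty_{cpt}(B_r)$ equals $1$ near $0$.
Note that $\dq\psi$, and the difference of two such functions $\psi$, have compact support in $B_r^*$.
Integration by parts thus shows that the residue does not depend on $\psi$,
and that it vanishes if $\beta$ is $\dq$-exact or if $\omega$ is $\dq$ of a current.
By Serre duality on $X$ (\cite{Se}), there is a unique class $R_\mu\omega\in H^q(X,\OO(N^{-\mu}))$ with
$$\langle\omega,\beta\rangle=\int_X R_\mu\omega\wedge\beta\qquad\mbox{for all }\beta.$$

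\begin{lem}\label{lem:residue}
{\rm(i)} If $\alpha\in A^q_\nu$ is $\dq$-closed, then $R_\nu\alpha=[\alpha]$ and $R_\mu\alpha=0$ for $\mu\neq\nu$.

{\rm(ii)} If $\omega\in L^p_{0,q}(D^*)$ is $\dq$-closed, then $R_\mu\omega=0$ for $\mu<b$.
\end{lem}

\begin{proof}
(i) Locally, $\alpha\wedge\beta$ is $t^{\nu-\mu}$ times a form of top degree in $x$.
So we may integrate over the fibers first. On each fiber, Stokes' theorem gives, for small $\epsilon$,
$$\frac1{2\pi i}\int_{\C}t^{\nu-\mu}\,\frac{dt}{t}\wedge\dq\psi
=\frac1{2\pi i}\int_{|t|=\epsilon}t^{\nu-\mu}\,\frac{dt}{t}=\delta_{\mu\nu}.$$

(ii) Take $\psi(z)=\chi(z/\epsilon)$ and substitute $z\mapsto\epsilon z$. With \eqref{eq:scale} we get
$$|\langle\omega,\beta\rangle|\leq C\epsilon^{-\mu}\|\epsilon^*\omega\|_{L^p(B_2^*)}
=C\epsilon^{\sigma-\mu}\|\omega\|_{L^p(B^*_{2\epsilon})}.$$
If $\mu<b$, then either $\mu<\sigma$, or $\mu=\sigma$ and $p<\infty$.
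In both cases the right-hand side tends to $0$ with $\epsilon$.
\end{proof}

Put $R[\omega]:=(R_\mu\omega)_{\mu\geq b}$. By Theorem \ref{thm:kodaira}, this lies in the direct sum.
Part (i) of the lemma says that $RJ=\mathrm{id}$, which proves Theorem \ref{thm:necessary}.

\section{Cauchy's Formula along the Fibers}\label{sec:fibers}

Let $m$ be the integer with $\sigma\leq m<\sigma+1$, and let $dA$ be the area measure on $\C$.
For a form $\eta$ on $Y^*$ we set, pointwise,
$$K\eta:=\frac1\pi\int_{\C}\frac{\lambda^*\iota\eta}{\ov\lambda\,\lambda^m\,(1-\lambda)}\,dA(\lambda).$$

\begin{lem}\label{lem:cauchy}
Let $\eta\in L^p_{0,q}(Y^*)$ vanish outside a bounded set, and assume that $\theta:=\dq\eta$ is smooth with compact support in $Y^*$.
Then $K\eta\in L^p_{0,q-1}(B_r^*)$ for every $r>0$, and
$$\eta=\dq K\eta+K\theta\qquad\mbox{on }Y^*.$$
\end{lem}

\begin{proof}
By \eqref{eq:scale}, the bound $|\iota\eta|\leq C|z||\eta|$ and the assumption on the support,
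$$\|\lambda^*\iota\eta\|_{L^p(B_r^*)}\leq C|\lambda|^{\sigma-1}\min(1,|\lambda|).$$
Minkowski's integral inequality gives
$$\|K\eta\|_{L^p(B_r^*)}\leq C\int_\C\frac{|\lambda|^{\sigma-m-2}\min(1,|\lambda|)}{|1-\lambda|}\,dA(\lambda),$$
and this is finite because $-1<\sigma-m\leq0$.
The integral $K\theta$ converges too, since locally in $z$ only a compact set of $\lambda\in\C^*$ contributes.

Next we use Cartan's formula for the Lie derivative,
\begin{equation}\label{eq:cartan}
\ov\lambda\,\frac{\partial}{\partial\ov\lambda}\,\lambda^*\eta=\lambda^*(\dq\iota\eta+\iota\dq\eta),
\end{equation}
which holds in the sense of distributions.
Indeed, if $\eta=f+d\ov t\wedge g$ with $f$ and $g$ free of $d\ov t$, then both sides equal
$\lambda^*\big(\ov t\,\partial_{\ov t}f+d\ov t\wedge\partial_{\ov t}(\ov t g)\big)$.

Fix a test form $\varphi$ of bidegree $(d,d-q)$ on $Y^*$, and let
$$F(\lambda):=\lambda^{-m}\int_{Y^*}\lambda^*\eta\wedge\varphi=\lambda^{-m}\int_{Y^*}\eta\wedge(1/\lambda)^*\varphi.$$
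This function is smooth on $\C^*$ and vanishes for large $|\lambda|$.
It is $O(|\lambda|^{\sigma-m})$ by \eqref{eq:scale}.
Apply the Cauchy--Pompeiu formula on $\{|\lambda|>\epsilon\}$. The boundary term is $O(\epsilon^{1+\sigma-m})$ and tends to $0$. So
$$\int_{Y^*}\eta\wedge\varphi=F(1)=\lim_{\epsilon\to0}\frac1\pi\int_{|\lambda|>\epsilon}
\frac{\partial F}{\partial\ov\lambda}\,\frac{dA(\lambda)}{1-\lambda}.$$
On the other hand, \eqref{eq:cartan} gives
$$\frac{\partial F}{\partial\ov\lambda}=\frac{1}{\ov\lambda\,\lambda^m}
\int_{Y^*}\Big((-1)^q\lambda^*\iota\eta\wedge\dq\varphi+\lambda^*\iota\theta\wedge\varphi\Big).$$
By the first paragraph we may use Fubini's theorem, and we obtain
$\int\eta\wedge\varphi=(-1)^q\int K\eta\wedge\dq\varphi+\int K\theta\wedge\varphi$. This is the assertion.
\end{proof}

Near the vertex, the error term $K\theta$ is a power series:

\begin{lem}\label{lem:series}
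Let $\omega\in L^p_{0,q}(B_3^*)$ be $\dq$-closed, and smooth near the shell $S=\{z\in Y:1\leq|z|\leq2\}$.
Then there are $\dq$-closed forms $\alpha_\mu\in A^q_\mu$, $\mu\geq m$, with $\sup_X|\alpha_\mu|_X$ bounded independently of $\mu$,
such that
\begin{equation}\label{eq:series}
\omega=\dq K(\chi\omega)+\sum_{\mu\geq m}\alpha_\mu\qquad\mbox{on }B_1^*.
\end{equation}
The series converges locally uniformly on $B_1^*$, and $[\alpha_\mu]=R_\mu\omega$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:cauchy} to $\eta=\chi\omega$. Here $\theta=\dq\chi\wedge\omega$ is smooth and supported in $S$.
If $q=d$, then $\theta=0$ and we take all $\alpha_\mu=0$. Let $q<d$.
At a point $z\in B_1^*$, only $|\lambda|\geq1/|z|>1$ contributes to $K\theta$.
Expanding $(1-\lambda)^{-1}=-\sum_{k\geq1}\lambda^{-k}$, we find $K\theta=\sum_{\mu\geq m}\alpha_\mu$ on $B_1^*$, where
$$\alpha_\mu:=-\frac1\pi\int_{\C^*}\lambda^{-\mu}\,\lambda^*\iota\theta\;\frac{dA(\lambda)}{|\lambda|^2}.$$
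This formula defines $\alpha_\mu$ on all of $Y^*$.
We have $\alpha_\mu\in A^q_\mu$, because $\iota^2=0$ and $dA/|\lambda|^2$ is invariant under multiplication.
For $|z|=1$ the integral extends over $1\leq|\lambda|\leq2$ only, which gives the bound independent of $\mu\geq m$.
By \eqref{eq:norm}, the series converges locally uniformly on $B_1^*$.

On $B_1^*$, the form $K\theta=\omega-\dq K(\chi\omega)$ is $\dq$-closed. Hence so are its Fourier coefficients
$$\alpha_\mu=\frac1{2\pi}\int_0^{2\pi}e^{-i\mu\phi}\,(e^{i\phi})^*K\theta\;d\phi,$$
and by homogeneity they are $\dq$-closed on $Y^*$.
Finally, take residues in \eqref{eq:series} term by term. Lemma \ref{lem:residue}(i) gives $R_\mu\omega=[\alpha_\mu]$.
\end{proof}

\section{Sufficient Conditions (Theorem \ref{thm:sufficient})}\label{sec:sufficient}

We need the classical $L^p$-theory at regular points (see \cite{Ke}, \cite{Ov}, \cite{LiMi}):

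\begin{thm}\label{thm:convex}
On a bounded strictly convex domain in $\C^d$ with $C^2$-boundary, every $\dq$-closed $(0,k)$-form in $L^p$,
with $k\geq1$ and $1\leq p\leq\infty$, is $\dq$ of a form in $L^p$.
\end{thm}

Applied to balls, this yields the usual $L^p$-version of Dolbeault's theorem.
On a complex manifold $M$, the groups $H^k(M,\OO)$ can be computed with smooth forms, with currents,
or with forms $u$ such that $u$ and $\dq u$ are in $L^p_{loc}$.
The inclusions between these three complexes induce isomorphisms in cohomology.

Theorem \ref{thm:convex} also yields Grauert's bump lemma (see \cite{LiMi}, chapter IV.7).
We recall the standard proof, to make clear that the singularity plays no role in it.

\begin{lem}\label{lem:bump}
Let $D\subset\subset Y$ be strongly pseudoconvex, $0\in D$. There is a Stein open set $G\subset Y$ with $D\subset\subset G$
such that every class in $H^q_{(p)}(D^*,\OO)$ contains the restriction of a $\dq$-closed form in $L^p_{0,q}(G^*)$.
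\end{lem}

\begin{proof}
Cover $bD$ by concentric coordinate balls $V_j\subset\subset W_j\subset\subset Y^*$, $1\leq j\leq l$, centered on $bD$,
such that $\rho$ is strictly convex near $\ov{W_j}$.
Take $\psi_j\in C^\infty_{cpt}(V_j)$ with $\psi_j\geq0$ and $\sum\psi_j>0$ on $bD$.
Put $\rho_j=\rho-\epsilon(\psi_1+\dots+\psi_j)$ and $D_j=D\cup\{\rho_j<0\}$,
with $\epsilon>0$ so small that each $\rho_j$ is strictly convex on each $\ov{W_i}$.
Then $G:=D_l$ contains $\ov D$ and is strongly pseudoconvex. So it is Stein by \cite{Na}.

Let $\omega\in L^p_{0,q}(D_{j-1}^*)$ be $\dq$-closed.
Choose a smooth convex $h\geq0$ on $\ov{W_j}$ which vanishes on $V_j$ and has $\rho_{j-1}+h>0$ on $bW_j$.
The strictly convex domain $\{\rho_{j-1}+h<0\}\subset W_j$ lies in $D^*_{j-1}$ and contains $D_{j-1}\cap V_j$.
Solve $\dq u=\omega$ on it with $u\in L^p$, and take $\tau\in C^\infty_{cpt}(V_j)$ equal to $1$ near $\supp\psi_j$.
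Then $\omega-\dq(\tau u)$ vanishes near $\supp\psi_j$, so it extends by zero to a $\dq$-closed $L^p$-form on $D_j^*$.
Do this for $j=1,\dots,l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Let $R[\omega]=0$. By Lemma \ref{lem:residue}(ii), $R_\mu\omega=0$ for all $\mu\in\Z$.
By Lemma \ref{lem:bump}, we may assume that $\omega$ is a $\dq$-closed $L^p$-form on $G^*$.
By Dolbeault's theorem, $\omega-\dq w$ is smooth for some $w\in L^p_{loc}(G^*)$.
Replacing $\omega$ by $\omega-\dq(\tau w)$, where $\tau\in C^\infty_{cpt}(B_3^*)$ equals $1$ near $S$,
we may also assume that $\omega$ is smooth near $S$.

\vspace{1mm}
\emph{Step 1: $\omega$ is exact on $B_1^*$.}
In the expansion \eqref{eq:series}, all classes $[\alpha_\mu]=R_\mu\omega$ vanish.
So $\alpha_\mu=\dq\gamma_\mu$ with $\gamma_\mu\in A^{q-1}_\mu$.
By Theorem \ref{thm:kodaira} and the bound on the $\alpha_\mu$, we can keep the norms $\|\gamma_\mu\|_{L^2(X)}$ bounded.
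For $r<1$ and $\mu\geq q$, \eqref{eq:norm} then gives $\|\gamma_\mu\|_{L^2(B_r^*)}\leq Cr^\mu$.
Hence $\sum\gamma_\mu$ converges in $L^2_{loc}(B_1^*)$, and
$$\omega=\dq\Big(K(\chi\omega)+\sum_{\mu\geq m}\gamma_\mu\Big)\qquad\mbox{on }B_1^*.$$

\emph{Step 2: $\omega$ is exact on $G^*$.}
The Mayer--Vietoris sequence of $G=G^*\cup B_1$ contains
$$H^q(G,\OO_Y)\longrightarrow H^q(G^*,\OO)\oplus H^q(B_1,\OO_Y)\longrightarrow H^q(B_1^*,\OO).$$
The first group vanishes by Cartan's Theorem B, and $([\omega],0)$ is mapped to zero by Step 1.
So $[\omega]=0$ in $H^q(G^*,\OO)$, that is, $\omega=\dq v$ with $v\in L^p_{loc}(G^*)$.

\vspace{1mm}
\emph{Step 3: correction at the vertex.}
The form $\eta:=\dq(\chi v)=\chi\omega+\dq\chi\wedge v$ is $\dq$-closed, lies in $L^p_{0,q}(Y^*)$ and vanishes outside $B_2$.
Lemma \ref{lem:cauchy} gives $\eta=\dq K\eta$, and therefore
$$\omega=\dq\big((1-\chi)v+K\eta\big)\qquad\mbox{on }D^*.$$
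Here $K\eta\in L^p(D^*)$ by the same lemma, and $(1-\chi)v\in L^p(D^*)$ because $\ov D\setminus B_1$ is compact in $G^*$.
Thus $[\omega]=0$ in $H^q_{(p)}(D^*,\OO)$.
\end{proof}

\section{An Example}\label{sec:examples}

Let $X$ be a smooth plane cubic and $D$ a strongly pseudoconvex neighborhood of the vertex. Here $d=2$ and $\deg N=-3$.
By the Riemann--Roch theorem, $H^1(X,\OO(N^{-\mu}))$ has dimension $0$ for $\mu>0$, $1$ for $\mu=0$, and $3|\mu|$ for $\mu<0$.
Since $\sigma=1-4/p$, our theorems give
$$\dim H^1_{(p)}(D^*,\OO)=\begin{cases}
0, & 4\leq p\leq\infty,\\
1, & 2\leq p<4,\\
4, & 4/3\leq p<2,\\
10, & 1\leq p<4/3.
\end{cases}$$
The exponents $4$, $2$ and $4/3$ are those which the bounds of \cite{Rp1} do not decide.
(The table in section 6 of \cite{Rp1} has smaller entries for $p<2$ because it is computed with $\deg N=-1$.)

\end{document}
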